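\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\Sz}{\mathscr S}
\newcommand{\f}{\mathrm f}
\newcommand{\g}{\mathrm g}
\newcommand{\bmo}{\mathrm{bmo}^{-1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
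\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf Cauchy problem for viscous rotating shallow water equations with rough non-decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the viscous rotating shallow water system with surface tension in the plane. A unique global solution is shown to exist when the initial height is close to a positive constant in $L^\infty$ and the initial momentum is small in the local Koch--Tataru space $\bmo$. No decay at infinity or periodicity is assumed. The solution stays uniformly close to the equilibrium, and its derivatives of order $k$ decay like $t^{-k/4}$. This rate is optimal, the flow map is discontinuous if $\bmo$ is replaced by $B^{-1}_{\infty,q}$ with $q>2$, and the uniform bound is false without rotation. The proof uses guiding-centre coordinates, in which the geostrophic flow and the inertial oscillations obey parabolic equations in divergence form, of orders four and two.
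\end{abstract}

\section{Introduction}

A thin layer of viscous fluid with a free surface on a rotating plane is described by its height $h(t,x)>0$ and its vertically averaged horizontal velocity $u(t,x)\in\R^2$, where $x\in\R^2$. With the viscous and capillary terms obtained by Marche \cite{Mar}, the equations are
\begin{equation}\label{sw}
\left\{\begin{aligned}
&h_t+\dive(hu)=0,\\
&(hu)_t+\dive(hu\otimes u)+\g h\nabla h+\f hu^\perp\\
&\qquad\qquad=2\mu\dive(hD(u))+2\mu\nabla(h\dive u)+\beta h\nabla\Delta h,\\
&(h,hu)|_{t=0}=(h_0,m_0).
\end{aligned}\right.
\end{equation}
Here $u^\perp=(-u_2,u_1)$ and $D(u)$ is the symmetric part of $\nabla u$. The gravity $\g$, the Coriolis frequency $\f$, the viscosity $\mu$ and the capillary coefficient $\beta$ are positive constants. We write $m=hu$ for the momentum and consider perturbations of a rest state $(\bar h,0)$, $\bar h>0$.

Without rotation and capillarity, small global solutions were constructed in Sobolev spaces by Sundbye \cite{Sun} and Wang--Xu \cite{WX}, and in critical Besov spaces by Chen--Miao--Zhang \cite{CMZ}, following Danchin \cite{Dan}. For capillary fluids without rotation, the critical theory began with Danchin--Desjardins \cite{DD}. It was extended to high frequencies in $L^p$ by Charve--Danchin--Xu \cite{CDX} and to Fourier--Besov spaces by Kobayashi--Nakasato \cite{KN}. For the quantum capillary term, Haspot \cite{Has} obtained local solutions with density in $L^\infty$ and momentum in $\bmo$, and global ones for small data in Besov spaces built on $L^2$. Large global solutions are now known for certain specially related viscosity and capillarity laws \cite{HGL,HMZ}, which are not those of \eqref{sw}.

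The rotating system \eqref{sw} was studied by Hao--Hsiao--Li \cite{HHL}. Their main theorem asserts global existence and uniqueness when
\begin{equation}\label{HHL}
\norm{h_0-\bar h}_{B^{1+\epsilon}_{2,1}}+\norm{u_0}_{B^{\epsilon}_{2,1}}+\norm{(h_0-\bar h,u_0)}_{\dot B^0_{2,1}}
\end{equation}
is small, where $0<\epsilon<1$. In three dimensions, Fujii--Watanabe \cite{FW} and Fujii--Zhang \cite{FZ} treated large data for fast rotation and small Mach number. The global theorem of \cite{FZ} needs an additional low-frequency assumption, because rotation makes the diffusion of long waves of fourth order. In all these global results on the whole space, the low frequencies of the data must decay at infinity. For other equations some results without decay are available: Giga--Inui--Mahalov--Saal \cite{GIMS} treated incompressible rotating flows whose Fourier transforms are suitable measures, and Hilder--de Rijk--Schneider \cite{HRS} and de Rijk \cite{dR} proved the stability of one-dimensional periodic waves under merely bounded perturbations. We know of no such result for a compressible fluid in more than one dimension.

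In this paper we remove the decay assumption for \eqref{sw} altogether, and we lower the regularity to that of Koch--Tataru \cite{KT}. For bounded data the velocity does not decay, and derivatives decay only like $t^{-1/4}$. The convection terms are therefore far too large to be treated as perturbations. Our remedy is to label each particle by the centre $x-u^\perp/\f$ of its inertial circle. This is the geostrophic coordinate of Hoskins \cite{Hos}, formed here with the full velocity. In these coordinates, and after a normal form correction, the density satisfies a fourth-order parabolic equation with an error of critical size. The oscillating part of the velocity satisfies a second-order system in divergence form. Its coefficients vary on the scale $t^{1/4}$, which is much shorter than its own diffusive scale $t^{1/2}$. We bound its solutions by an argument of Campanato type, which does not require regular coefficients.

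To state the results, we put $|F|_{s,\ell}=\norm{F(\ell\,\cdot)}_{C^s}$, where $C^s$ is the space of bounded H\"older functions on $\R^2$. For $p=1,2$ we define
\begin{align*}
[F]_{p,T}&=\sup_{x\in\R^2,\ R^2\ls T}\Big(R^{-2}\int_0^{R^2}\!\!\int_{B(x,R)}|F|^p\Big)^{1/p},
&\norm{m_0}_{\bmo}&=[e^{t\Delta}m_0]_{2,1},\\
\norm{F}_{Y^p_T}&=[F]_{p,T}+\sup_{0<t\ls T}t^{1/p}|F(t)|_{3/2,\sqrt t},
\end{align*}
and
\[
\norm{(a,m)}_{X_T}=\sup_{0<t\ls T}\norm{a(t)}_{L^\infty}+\norm{(\nabla a,m)}_{Y^2_T}.
\]
By a solution of \eqref{sw} we mean a distributional solution $(h,m)\in C([0,\infty);\Sz')$ such that $h$, $1/h$, $\nabla h$ and $m$ belong to $L^\infty_{loc}((0,\infty);C^{3/2})$. Our main result is the following.

\begin{theorem}\label{thm.main}
Let $N\gs2$ be an integer. There are positive constants $\alpha$, $\delta_*$ and $M$, depending only on $N,\bar h,\f,\g,\mu,\beta$, such that if
\begin{equation}\label{small}
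\eps_0:=\norm{h_0-\bar h}_{L^\infty}+\norm{m_0}_{\bmo}\ls\alpha,
\end{equation}
then \eqref{sw} has a global solution, smooth for $t>0$, with $\norm{(h-\bar h,m)}_{X_1}\ls M\eps_0$ and
\begin{equation}\label{decay}
\norm{\nabla^k(h-\bar h,u)(t)}_{L^\infty}\ls M\eps_0\,t^{-k/4},\qquad t\gs1,\quad 0\ls k\ls N.
\end{equation}
It is the only solution satisfying $\norm{(h-\bar h,m)}_{X_T}\ls\delta_*$ for some $T>0$. If in addition $(h_0-\bar h,m_0)\in H^1\times L^2$, with a norm of any size, then
\begin{equation}\label{energy}
\sup_{t>0}\norm{(h-\bar h,u)(t)}_{H^1\times L^2}+\norm{\nabla u}_{L^2(\R^+\times\R^2)}\ls M\norm{(h_0-\bar h,m_0)}_{H^1\times L^2}.
\end{equation}
\end{theorem}

The definition of $\bmo$ gives
\begin{equation}\label{uloc}
\norm{m_0}_{\bmo}\ls\sup_x\norm{m_0}_{L^2(B(x,1))}.
\end{equation}
Hence \eqref{small} holds whenever \eqref{HHL} is small, even with $\epsilon=0$. It also allows discontinuous heights and all small data in $L^\infty\times L^\infty$. We do not recover the bound for $u$ in $L^1(\R^+;\dot B^2_{2,1})$ stated in \cite{HHL}; Remark \ref{rem.HHL} explains why that bound cannot hold. By scaling, the theorem also covers large velocities.

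\begin{corollary}\label{cor.large}
Fix $\bar h,\mu,\beta$ and the ratio $\g/\f$. There is $\alpha'>0$ with the following property. If $\norm{h_0-\bar h}_{L^\infty}\ls\alpha'$ and $m_0\in L^2+L^\infty$ is arbitrary, then \eqref{sw} has a global solution, smooth for $t>0$, for all sufficiently large $\f$.
\end{corollary}

Arbitrarily large data with fixed coefficients are not treated here. As a small data result, Theorem \ref{thm.main} is sharp in three respects.

\begin{proposition}\label{prop.sharp}
{\rm(i)} For no $k$ can the factor $t^{-k/4}$ in \eqref{decay} be replaced by a function which is $o(t^{-k/4})$.

{\rm(ii)} There are $t_*>0$ and smooth periodic data $(\bar h,m_0^n)$ satisfying \eqref{small}, such that $m^n_0\to0$ in $B^{-1}_{\infty,q}$ for every $q>2$, while $m^n(t_*)$ does not tend to $0$ in $\mathscr D'$.

{\rm(iii)} If $\f=0$, then \eqref{decay} with $k=0$ fails for every choice of $\alpha$ and $M$.
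\end{proposition}

Section 2 collects facts on the function spaces and the linearized system. The a priori estimate for large times is proved in Section 3. In Section 4 we construct local solutions and prove Theorem \ref{thm.main} and Corollary \ref{cor.large}. Section 5 contains the proof of Proposition \ref{prop.sharp}.

\section{Function spaces and the linearized system}

We write $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl=\nabla^\perp\cdot$. The divergence of a matrix is taken row by row. On the right-hand side of an equation, $\nabla^kF$ stands for a linear combination, with constant coefficients, of derivatives of order $k$ of the components of $F$.

The norms $|\cdot|_{s,\ell}$ are translation invariant, so convolution with a kernel multiplies them by at most its $L^1$ norm. They satisfy
\begin{equation}\label{scale}
|F|_{s,\ell}\ls|F|_{s,\ell'}\ls(\ell'/\ell)^s|F|_{s,\ell}\quad(\ell\ls\ell'),\qquad
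|\nabla F|_{s-1,\ell}\lesssim\ell^{-1}|F|_{s,\ell}.
\end{equation}
The next lemma is the classical H\"older calculus, applied after a dilation.

\begin{lemma}\label{lem.holder}
Let $s>0$ be a non-integer. The following holds uniformly in $\ell$.

{\rm(i)} $|FG|_{s,\ell}\lesssim|F|_{s,\ell}|G|_{s,\ell}$. If $c$ is smooth near $0$, $c(0)=0$ and $|F|_{s,\ell}$ is small, then $|c(F)|_{s,\ell}\lesssim|F|_{s,\ell}$.

{\rm(ii)} If $s>1$, $\ell\gs1$ and $|\phi|_{s,\ell}$ is small, then $\Theta=\mathrm{id}+\phi$ is a diffeomorphism of $\R^2$ and $|F\circ\Theta^{\pm1}|_{s,\ell}\lesssim|F|_{s,\ell}$.
\end{lemma}

Let $\psi\in C_0^\infty(\R^2)$ equal $1$ on the unit ball, and let $\triangle_j$ be the usual dyadic blocks. Recall that $C^s=B^s_{\infty,\infty}$ for non-integer $s>0$ (see \cite{BCD}). We use Schauder's estimate in the following form.

\begin{lemma}\label{lem.schauder}
Let $P(\xi)$ be a square matrix of homogeneous polynomials of degree $d$, whose eigenvalues have positive real parts for $\xi\ne0$. Then $e^{-tP(D)}$ has kernel $t^{-2/d}K(t^{-1/d}x)$ with $K\in\Sz$, and for $s\in\R$, $1\ls p\ls\infty$,
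\[
\Big\|\int_0^1e^{-tP(D)}F(t)\,dt\Big\|_{B^{s+d}_{p,\infty}}\lesssim\sup_{0<t<1}\norm{F(t)}_{B^s_{p,\infty}}.
\]
\end{lemma}

\begin{proof}
The symbol $e^{-P(\xi)}$ and its derivatives are $O(e^{-c|\xi|^d})$. By scaling, the kernel of $\triangle_je^{-tP(D)}$ has $L^1$ norm at most $Ce^{-ct2^{dj}}$. It remains to integrate in $t$.
\end{proof}

For data $U_0=(a_0,m_0)$ we put $\norm{U_0}_{\cE_T}=\norm{e^{t\Delta}U_0}_{X_T}$. The local energy inequality for the heat equation gives $[\nabla e^{t\Delta}a_0]_{2,T}\lesssim\norm{a_0}_{L^\infty}$. For a solution $F$ of the heat equation, interior estimates give $\norm{F}_{Y^2_T}\lesssim[F]_{2,T}$. Therefore
\begin{equation}\label{data}
\norm{U_0}_{\cE_1}\approx\norm{a_0}_{L^\infty}+\norm{m_0}_{\bmo},\qquad
\norm{U_0}_{\cE_T}\lesssim\norm{a_0}_{L^\infty}+\sqrt T\norm{m_0}_{L^\infty}.
\end{equation}

Taking $\bar h$, $1/\f$ and $\sqrt{\g\bar h}/\f$ as units of height, time and length, we assume from now on that $\bar h=\f=\g=1$. With $a=h-1$ and $U=(a,m)$, system \eqref{sw} becomes
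\begin{equation}\label{am}
\left\{\begin{aligned}
&a_t+\dive m=0,\\
&m_t-\mu\Delta m-3\mu\nabla\dive m-\beta\nabla\Delta a=F_0+\dive F_1+\nabla\dive F_2,
\end{aligned}\right.
\end{equation}
where
\begin{equation}\label{F}
\begin{aligned}
F_0&=-m^\perp-h\nabla a,\qquad F_2=\beta a\nabla a,\\
F_1&=-\frac{m\otimes m}h-\frac\mu h\big(m\otimes\nabla a+\nabla a\otimes m+2(m\cdot\nabla a)I\big)\\
&\quad-\beta\Big(\nabla a\otimes\nabla a+\frac{|\nabla a|^2}2I\Big).
\end{aligned}
\end{equation}

Let $U_t=\cA U$ be the linearization at $0$. For $c=\dive m$, $d=\curl m$ and $\rho=|\xi|^2$, it reads
\[
\hat a_t=-\hat c,\qquad \hat c_t=\rho(1+\beta\rho)\hat a-4\mu\rho\hat c+\hat d,\qquad \hat d_t=-\hat c-\mu\rho\hat d.
\]
The characteristic polynomial of the symbol $\cA(\xi)$ is thus
\begin{equation}\label{char}
z^3+5\mu\rho z^2+\big(1+\rho+(\beta+4\mu^2)\rho^2\big)z+\mu\rho^2(1+\beta\rho).
\end{equation}
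By the Routh--Hurwitz criterion, its roots have negative real parts when $\rho>0$. As $\xi\to0$, two roots tend to $\pm i$. The third, geostrophic, root and its eigenvector are
\begin{equation}\label{slowmode}
z(\xi)=-\mu|\xi|^4+O(|\xi|^6),\qquad(\hat a,\hat m)=\big(1,\,i\xi^\perp+O(|\xi|^3)\big).
\end{equation}
Put $\Lambda(a,m)=(a-\curl m,m)$ and $\tilde\cA=\Lambda\cA\Lambda^{-1}$. Note that $\Lambda^{-1}$ is also a differential operator.

\begin{lemma}\label{lem.high}
There is an integer $n_0$ such that, for every $\kappa\in(0,1)$ and $t\gs0$, the kernel of $(1-\psi(D/\kappa))(1-\Delta)^{-n_0}e^{t\tilde\cA}$ has $L^1$ norm at most $C(\kappa)e^{-c(\kappa)t}$, where $c(\kappa)>0$.
\end{lemma}

\begin{proof}
Let $|\xi|\gs\kappa$. In the variables $(|\xi|\hat a,\hat m)$, the matrix $|\xi|^{-2}\cA(\xi)$ is a continuous function of $(\xi/|\xi|,|\xi|^{-2})\in\mathbb S^1\times[0,\kappa^{-2}]$. At $|\xi|^{-2}=0$ its eigenvalues are $-\mu$ and the roots of $z^2+4\mu z+\beta$. Together with \eqref{char}, this shows that it ranges over a compact set of matrices with spectrum in $\{\re z<0\}$. Hence $|e^{t\cA(\xi)}|\ls C(\kappa)(1+|\xi|)e^{-c(\kappa)t}$. By Duhamel's formula, the $\xi$-derivatives of $e^{t\tilde\cA(\xi)}$ of order at most two obey a similar bound, with a power of $1+|\xi|$ independent of $\kappa$. For $n_0$ large, the symbol in the statement therefore decays exponentially in $H^2(\R^2)$. This norm controls the $L^1$ norm of the kernel.
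\end{proof}

\section{A priori estimates}

We fix $s=N+\frac12$ and abbreviate $|F|_t=|F|_{s,t^{1/4}}$. The following estimate loses derivatives. They will be recovered in Section 4 by parabolic smoothing.

\begin{proposition}\label{prop.apriori}
There are an integer $k_0$, constants $\eta_0,C_0>0$ and, for each $\kappa\in(0,1)$, a constant $C_\kappa\gs1$ with the following property. Let $T\gs4$ and $0<\eps\ls\eta\ls\eta_0$. Let $U$ be a smooth real solution of \eqref{am}--\eqref{F} on $[1,T]$ such that
\begin{equation}\label{hyp}
\sum_{k\ls k_0}|\nabla^kU(t)|_t\ls\eta\quad\text{on }[1,T],\qquad
\sum_{k\ls k_0}|\nabla^kU(t)|_t\ls\eps\quad\text{on }[1,4].
\end{equation}
Then, on $[1,T]$,
\[
|U(t)|_t\ls C_0\,\omega,\qquad\text{where}\quad\omega:=\kappa\eta+C_\kappa(\eps+\eta^2).
\]
\end{proposition}

The proof occupies the rest of this section. Implicit constants are independent of $T$, $\eps$, $\eta$ and $\kappa$. Only finitely many derivatives of $U$ occur, and their number does not depend on $\kappa$. We take $k_0$ larger than all their orders.

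\subsection{Guiding-centre coordinates}

With $D_t=\partial_t+u\cdot\nabla$, the momentum equation is $h(D_tu+u^\perp)=\dive\Sigma$, where
\[
\Sigma=-\frac{h^2-1}2I+2\mu h\big(D(u)+\dive u\,I\big)+\beta\Big(h\Delta h+\frac{|\nabla h|^2}2\Big)I-\beta\nabla h\otimes\nabla h.
\]
Let $\Theta(t,x)=x-u^\perp(t,x)$. Since $(u^\perp)^\perp=-u$, the Coriolis force cancels the motion of the particle:
\begin{equation}\label{centre}
hD_t\Theta=-(\dive\Sigma)^\perp.
\end{equation}
By Lemma \ref{lem.holder}, $\Theta(t,\cdot)$ has an inverse $\Psi(t,\cdot)$. We define functions of $(t,y)$ by
\[
v=u\circ\Psi,\qquad J=\det\nabla\Psi,\qquad\sigma=1+r=J\,(h\circ\Psi),\qquad\Pi=(\Sigma\circ\Psi)\cof\nabla\Psi.
\]
Then $\Psi=y+v^\perp$ and $J=1-\curl v+\det\nabla v$. Piola's identity gives $\dive\Pi=J(\dive\Sigma)\circ\Psi$. For a test function $\phi$, we differentiate in time the identities
\[
\int\phi\,\sigma\,dy=\int\phi(\Theta)h\,dx,\qquad\int\phi\,\sigma v\,dy=\int\phi(\Theta)hu\,dx.
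\]
Using \eqref{centre}, we obtain
\begin{equation}\label{gc}
\left\{\begin{aligned}
&\sigma_t+\dive j=0,\qquad j:=-(\dive\Pi)^\perp,\\
&(\sigma v)_t+\dive(v\otimes j)+\sigma v^\perp=\dive\Pi.
\end{aligned}\right.
\end{equation}

Put $Z=(r,v)$. Each derivative of $Z$ is the composition with $\Psi$ of a smooth function of finitely many derivatives of $U$, and this function vanishes at the origin. For all the multi-indices $\gamma$ used below, Lemma \ref{lem.holder} and \eqref{hyp} therefore give
\begin{equation}\label{Zbound}
|\partial^\gamma Z(t)|_t\lesssim\eta\quad\text{on }[1,T],\qquad|\partial^\gamma Z(t)|_t\lesssim\eps\quad\text{on }[1,4].
\end{equation}
Conversely, $U=(\sigma/J-1,\,\sigma v/J)\circ\Theta$, so that
\begin{equation}\label{back}
|U(t)|_t\lesssim|Z(t)|_t+|\nabla Z(t)|_t.
\end{equation}

To keep track of the error terms, we call
\[
c(Z,\nabla Z)\,\partial^{\gamma_1}Z_{i_1}\cdots\partial^{\gamma_n}Z_{i_n},\qquad n\gs1,\quad c\text{ smooth near }0,
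\]
a monomial of weight $|\gamma_1|+\dots+|\gamma_n|$. Let $\cD_k$ be the set of finite sums of monomials of weight at least $k$. Let $\cQ_k$ consist of those sums in which every monomial has $n\gs2$, and put
\[
\cR_k=\cQ_k+\cD_{k+1}.
\]
The same letters denote elements of these sets, which may be vector or matrix valued. A space derivative raises the index $k$ by one. By Taylor's formula for $c$, an element of $\cD_k$ is the sum of an element of $\cQ_k$ and a constant-coefficient linear combination of the $\partial^\gamma Z$, $|\gamma|\gs k$.

We have $h\circ\Psi=\sigma(1+\curl v)+\cQ_2$ and $\cof\nabla\Psi=I+\cof\nabla(v^\perp)$, and $\nabla_x$ becomes $(I+\cD_1)\nabla_y$. With $p=(\sigma^2-1)/2$, it follows that
\begin{equation}\label{Pi}
\Pi=-pI+A(r)\nabla v+\beta\Delta r\,I+\cR_2,
\end{equation}
where the linear map $A(r)$ is given by
\[
A(r)\nabla v=2\mu\sigma\big(D(v)+\dive v\,I\big)-\sigma^2\curl v\,I-p\cof\nabla(v^\perp).
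\]
In particular,
\begin{equation}\label{M}
\dive(A(0)\nabla v)=\cM v:=\mu\Delta v+3\mu\nabla\dive v-\nabla\curl v.
\end{equation}
Since $\nabla p=\sigma\nabla r$, we deduce from \eqref{gc} and \eqref{Pi} that
\begin{equation}\label{basic}
j=\nabla^\perp p+\cD_2,\qquad r_t=-\curl\dive\Pi=\dive\cD_2,\qquad v_t+v^\perp+\nabla r\in\cD_2.
\end{equation}

\subsection{High frequencies and remainders}

\begin{lemma}\label{lem.rem}
Let $k\in\{0,2\}$ and $G\in\cR_k$. For a suitable choice of $C_\kappa$,
\[
|G(t)|_{s-k,t^{1/4}}\lesssim\omega\,t^{-k/4},\qquad1\ls t\ls T.
\]
If $G\in\cD_k$, the same bound holds with $\eta$ in place of $\omega$.
\end{lemma}

\begin{proof}
By \eqref{scale} and \eqref{Zbound}, $|\partial^\gamma Z|_{s-k,t^{1/4}}\lesssim\eta\,t^{-\min(|\gamma|,k)/4}$. Taking products, we get the assertion for $\cD_k$, and the bound $\eta^2t^{-k/4}$ for $\cQ_k$. Only linear terms with at least $k+1$ derivatives remain. By \eqref{scale}, it suffices to prove that $|\partial^\gamma Z(t)|_t\lesssim\omega$ when $|\gamma|\gs1$.

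The kernel of $\partial^\gamma\psi(D/\kappa)$ has $L^1$ norm $O(\kappa)$, so the low frequencies contribute $O(\kappa\eta)$. For the high frequencies, observe that the linear part of \eqref{gc} is
\[
r_t=-\mu\Delta\curl v,\qquad v_t+v^\perp=\mu\Delta v+3\mu\nabla\dive v-\nabla(1-\beta\Delta)(r+\curl v).
\]
This says that $(r+\curl v,v)$ solves the linearized system of Section 2. Hence $Z_t=\tilde\cA Z+\cQ_0$. We apply $(1-\Delta)^{n_0}\partial^\gamma$ to this equation and use Duhamel's formula from time $1$, together with Lemma \ref{lem.high}. Since $|F|_t\ls(1+t-t')^{s/4}|F|_{t'}$ for $1\ls t'\ls t$, the norm $|(1-\psi(D/\kappa))\partial^\gamma Z(t)|_t$ is bounded by a multiple of
\[
C(\kappa)\Big(t^{s/4}e^{-c(\kappa)(t-1)}\eps+\eta^2\int_1^t(1+t-t')^{s/4}e^{-c(\kappa)(t-t')}dt'\Big)\ls C_\kappa(\eps+\eta^2).\qedhere
\]
\end{proof}

In view of \eqref{back} and Lemma \ref{lem.rem}, it remains to show that $|r(t)|_t+|v(t)|_t\lesssim\omega$ for $4\ls t\ls T$.

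\subsection{The fourth-order diffusion of $r$}

The operator $\curl\dive$ annihilates scalar multiples of $I$. Thus \eqref{Pi} and \eqref{basic} give
\[
r_t=-\curl\dive\big(A(r)\nabla v+\cR_2\big).
\]
The last relation in \eqref{basic} can be written as $v=v_t^\perp+\nabla^\perp r+\cD_2$. Since $r_t\in\cD_3$, it implies
\[
A(r)\nabla v=\partial_t\big(A(r)\nabla(v^\perp)\big)+A(0)\nabla\nabla^\perp r+\cR_2.
\]
We therefore set
\[
q=r+\curl\dive\big(A(r)\nabla(v^\perp)\big).
\]
Then $q-r\in\cD_3$, and $\curl\cM\nabla^\perp r=\mu\Delta^2r$ by \eqref{M}. We arrive at
\begin{equation}\label{q}
q_t+\mu\Delta^2q=\nabla^2G,\qquad G\in\cR_2.
\end{equation}

Fix $t\in[4,T]$. The functions $\tilde q(\theta,y)=q(t\theta,t^{1/4}y)$ and $\tilde G(\theta,y)=t^{1/2}G(t\theta,t^{1/4}y)$ satisfy the same equation for $1/t\ls\theta\ls1$. By \eqref{Zbound} and Lemma \ref{lem.rem},
\[
\norm{\tilde q(1/t)}_{L^\infty}\lesssim\eps,\qquad\norm{\tilde G(\theta)}_{L^\infty}\lesssim\omega\,\theta^{-1/2},\qquad\sup_{1/2\ls\theta\ls1}\norm{\tilde G(\theta)}_{C^{s-2}}\lesssim\omega.
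\]
In Duhamel's formula for $\tilde q(1)$, the datum and the times $\theta<1/2$ involve kernels in a bounded subset of $\Sz$, and $\theta^{-1/2}$ is integrable. For $\theta>1/2$ we use Lemma \ref{lem.schauder} with $d=4$. This gives $|q(t)|_t=\norm{\tilde q(1)}_{C^s}\lesssim\omega$. As $q-r\in\cR_0$, we conclude that
\begin{equation}\label{rfinal}
|r(t)|_t\lesssim\omega.
\end{equation}

\subsection{A maximum estimate}

The estimate of $v$ rests on the following linear lemma. Its second step is a compactness version of Campanato's method \cite{Cam}.

\begin{lemma}\label{lem.max}
Let $\nu\in\mathbb C$, $\re\nu>0$. There are $\delta,C>0$, depending only on $\nu$, with the following property. Let $W,H$ (complex) and $\sigma,b$ (real) be smooth on $[1,T]\times\R^2$, $T\gs2$, with $W$ and $\nabla W$ bounded. Assume that
\begin{equation}\label{W}
\partial_t(\sigma W)=\nu\Delta W+\dive H,\qquad\sigma_t=\dive b,
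\end{equation}
and that, for some $\lambda\gs0$,
\[
|\sigma-1|+t^{1/2}|b|\ls\delta,\qquad|H|\ls\delta|\nabla W|+\lambda t^{-1/2}.
\]
Then $\sup|W|\ls C(L_0+\lambda)$, where $L_0=\sup_{1\ls t\ls2}\norm{W(t)}_{C^1}$.
\end{lemma}

\begin{proof}
Let $Q_R=(t_0-R^2,t_0]\times B(y_0,R)$, and let
\[
E(R)=\inf_{c\in\mathbb C}\Big(\frac1{|Q_R|}\int_{Q_R}|W-c|^2\Big)^{1/2}.
\]

\emph{Step 1. The unit cylinder.} Suppose that \eqref{W} holds in $Q_1$ with
\begin{equation}\label{unit}
|\sigma-1|+|b|\ls\delta,\qquad|H|\ls\delta|\nabla W|+\lambda'.
\end{equation}
We multiply the equation by $\chi^2\overline W$, where $\chi$ is a cut-off function, and use
\[
2\re\big(\overline W\partial_t(\sigma W)\big)=\partial_t(\sigma|W|^2)+|W|^2\dive b.
\]
After integrating by parts and absorbing the gradient terms, we get, for small $\delta$,
\begin{equation}\label{cacc}
\norm{\nabla W}_{L^2(Q_{3/4})}\ls C\big(\norm{W}_{L^2(Q_1)}+\lambda'\big).
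\end{equation}

We claim that there are $\theta,\delta_1\in(0,1/2)$ such that
\begin{equation}\label{excess}
\delta,\lambda'\ls\delta_1\quad\text{and}\quad\frac1{|Q_1|}\int_{Q_1}|W|^2\ls1\quad\Longrightarrow\quad E(\theta)\ls\theta^{1/2}.
\end{equation}
A solution of $W_t=\nu\Delta W$ in $Q_{3/4}$ with $\int|W|^2\ls|Q_1|$ satisfies $E(\theta)\ls C\theta$, by interior regularity. Fix $\theta$ with $C\theta<\theta^{1/2}$. If no $\delta_1$ exists, there is a sequence $W_n$ of counterexamples with $\delta,\lambda'\to0$. On $Q_{3/4}$, \eqref{cacc} and \eqref{W} show that $W_n$ is bounded in $L^2_tH^1$ and $\partial_t(\sigma_nW_n)$ is bounded in $L^2_tH^{-1}$. By the Aubin--Lions lemma, $\sigma_nW_n$ is precompact in $L^2_tH^{-1}$. So is $W_n$, because $\sigma_n\to1$ uniformly. By interpolation, $W_n$ is precompact in $L^2(Q_{3/4})$. A limit solves $W_t=\nu\Delta W$ and has $E(\theta)\gs\theta^{1/2}$, a contradiction.

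\emph{Step 2. H\"older continuity.} Assume $\delta\ls\delta_1$ and put $L=\sup|W|+L_0+\lambda$. Let $t_0\in[2,T]$ and $R\ls R_0:=\sqrt{t_0/2}$. If $c$ is the mean of $W$ on $Q_R$, then $W-c$ solves \eqref{W} with $H-cb$ in place of $H$. After rescaling $Q_R$ to $Q_1$, the bounds \eqref{unit} hold with $\lambda'=LR/R_0$. By homogeneity, \eqref{excess} gives
\[
E(\theta R)\ls\theta^{1/2}\max\big\{E(R),\ \delta_1^{-1}LR/R_0\big\}.
\]
Since $E(R_0)\ls L$, induction yields $E(\theta^kR_0)\ls\delta_1^{-1}L\theta^{k/2}$ for every $k$ and $y_0$. Comparing the means on nested cylinders, we obtain
\begin{equation}\label{hold}
|W(t_0,y)-W(t_0,y')|\ls CL\big(|y-y'|/\sqrt{t_0}\big)^{1/2}.
\end{equation}
Moreover, by \eqref{cacc}, the mean of $|\nabla W|$ on $Q_{3R_0/4}$ is at most $CLt_0^{-1/2}$. We use this for a geometric sequence of times covering $[2,t_0]$, and use $|\nabla W|\ls L$ on $[1,2]$. This gives
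\begin{equation}\label{grad}
\sup_{y}\int_1^{t_0}\!\!\int_{B(y,\sqrt{t_0})}|\nabla W|\ls CL\,t_0^{3/2}.
\end{equation}
The constants in \eqref{hold} and \eqref{grad} are independent of $\delta\ls\delta_1$.

\emph{Step 3. Averages on the diffusive scale.} Let $K_t$ be the kernel of $e^{\nu t\Delta}$. For $\zeta\in(0,1)$ and $1\ls t\ls t_0$, put $I(t)=K_{(1+\zeta)t_0-t}*(\sigma W)(t)$. Then $|I(1)|\ls CL_0$. Since $\int K_t=1$, \eqref{hold} gives
\[
|I(t_0)-W(t_0)|\ls C(\delta+\zeta^{1/4})L.
\]
Writing $K=K_{(1+\zeta)t_0-t}$, we have
\[
I'(t)=\nu\Delta K*\big((1-\sigma)W\big)+\nabla K*H,
\]
where $\norm{\Delta K}_{L^1}\ls C(\zeta)t_0^{-1}$ and $|\nabla K(y)|\ls C(\zeta)t_0^{-3/2}(1+|y|/\sqrt{t_0})^{-3}$. By \eqref{grad}, it follows that $\int_1^{t_0}|I'|\,dt\ls C(\zeta)(\delta L+\lambda)$ at every point $y$. Altogether,
\[
\sup|W|\ls CL_0+C(\zeta)\lambda+\big(C\zeta^{1/4}+C(\zeta)\delta\big)L.
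\]
We choose first $\zeta$ and then $\delta$ so that the coefficient of $L$ is at most $1/2$.
\end{proof}

\subsection{The second-order diffusion of $v$}

We identify $v$ with $v_1+iv_2$, so that $v^\perp=iv$, and put $\partial=\partial_1+i\partial_2$ and $\bar\partial=\partial_1-i\partial_2$. The gradient of a real function $\phi$ is then $\partial\phi$, and $\bar\partial v=\dive v+i\curl v$. Formula \eqref{M} becomes
\[
\cM v=\nu\Delta v+\nu'\partial^2\bar v,\qquad\nu=\frac{5\mu+i}2,\quad\nu'=\frac{3\mu-i}2.
\]
By \eqref{basic}, $v\otimes j=v\otimes\nabla^\perp p+\cQ_2$. We also have
\[
\dive(v\,\nabla^\perp p)=-\dive(p\,\nabla^\perp v).
\]
The transport by the geostrophic flow can thus be included in the diffusion matrix, and \eqref{gc}, \eqref{Pi} give
\begin{equation}\label{veq}
(\partial_t+i)(\sigma v)+\partial p=\nu\Delta v+\nu'\partial^2\bar v+\beta\partial\Delta r+\dive\big(B(r)\nabla v+\cR_2\big).
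\end{equation}
Here $B(r)$ is a real-linear map which is smooth in $r$, and $B(0)=0$.

We now remove the pressure and the non-resonant linear terms. Define $w$ by
\[
\sigma w=\sigma v-i\partial p+c_1\partial^2\bar v+c_2\partial\Delta r,\qquad c_1=\frac{i\nu'}2,\quad c_2=i(\beta+i\nu-c_1).
\]
From \eqref{basic} we have $r_t\in\cD_3$ and $\bar v_t=i\bar v-\bar\partial r+\cD_2$. Hence
\begin{align*}
(\partial_t+i)(-i\partial p)&=\partial p+\dive\cD_3,\\
(\partial_t+i)\partial^2\bar v&=2i\partial^2\bar v-\partial\Delta r+\dive\cD_3,\\
(\partial_t+i)\partial\Delta r&=i\partial\Delta r+\dive\cD_3.
\end{align*}
Furthermore $w=v-i\partial r+\cD_2$, so that
\[
\Delta v=\Delta w+i\partial\Delta r+\dive\cD_3,\qquad B(r)\nabla v=B(r)\nabla w+\cQ_2.
\]
When these identities are inserted in \eqref{veq}, the coefficient of $\partial^2\bar v$ is $\nu'+2ic_1=0$, and that of $\partial\Delta r$ is $\beta+i\nu-c_1+ic_2=0$. Therefore
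\begin{equation}\label{w}
(\partial_t+i)(\sigma w)=\nu\Delta w+\dive\big(B(r)\nabla w+\cR_2\big).
\end{equation}

By \eqref{basic} and \eqref{w}, the function $W=e^{it}w$ solves \eqref{W}. Lemma \ref{lem.rem} and \eqref{Zbound} show that
\[
|\sigma-1|+t^{1/2}|b|\lesssim\eta,\qquad|H|\lesssim\eta|\nabla W|+\omega t^{-1/2},\qquad L_0\lesssim\eps.
\]
If $\eta_0$ is small, Lemma \ref{lem.max} applies and yields
\begin{equation}\label{wsup}
\sup_{1\ls t\ls T}\norm{w(t)}_{L^\infty}\lesssim\omega.
\end{equation}

To estimate the derivatives, we rewrite \eqref{w} as
\[
(\partial_t-\nu\Delta)(e^{it}\sigma w)=e^{it}G,\qquad G=-\nu\Delta(rw)+\dive\big(B(r)\nabla w+\cR_2\big)\in\cR_2.
\]
Fix $t\in[4,T]$ and consider this equation on $[t-\sqrt t,t]\subset[t/2,t]$. We rescale space by $t^{1/4}$ and time by $t^{1/2}$, so that the interval has length one. The rescaled datum is $O(\omega)$ in $L^\infty$ by \eqref{wsup}. The rescaled source is $O(\omega)$ in $C^{s-2}$ by Lemma \ref{lem.rem}. Lemma \ref{lem.schauder} with $d=2$ gives $|(\sigma w)(t)|_t\lesssim\omega$. Since $\sigma w-v\in\cR_0$, we obtain $|v(t)|_t\lesssim\omega$. Together with \eqref{rfinal}, this proves Proposition \ref{prop.apriori}.\qed

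\section{Existence and uniqueness}

The local construction follows Koch--Tataru \cite{KT} and Koch--Lamm \cite{KL}. The use of analytic dependence and translation invariance to obtain regularity is also taken from \cite{KL}. In the first two subsections, data and solutions of \eqref{am}--\eqref{F} may be complex valued.

\subsection{Construction of local solutions}

\begin{lemma}\label{lem.lin}
Let $T\ls1$ and let $F_0,F_1,F_2$ be given. The solution of the linear system \eqref{am} with datum $U_0$ satisfies
\[
\norm{U}_{X_T}\lesssim\norm{U_0}_{\cE_T}+T\norm{F_0}_{Y^2_T}+\norm{F_1}_{Y^1_T}+\norm{F_2}_{Y^2_T}.
\]
\end{lemma}

\begin{proof}
The semigroup of the system and its adjoint preserve $\Sz$. The solution is therefore unique in $C([0,T];\Sz')$ and is given by Duhamel's formula. Put $V=(\nabla a,m)$. From $a_t-\Delta a=-\dive(m+\nabla a)$ we get
\[
\norm{a(t)}_{L^\infty}\ls\norm{a_0}_{L^\infty}+C\norm V_{Y^2_T}\int_0^t(t-t')^{-1/2}t'^{-1/2}dt',
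\]
so it suffices to estimate $V$. Adding the vanishing term $(\Delta-\nabla\dive)\nabla a$ to the right-hand side of the equation for $\nabla a$, we obtain
\[
V_t+P(D)V=(0,F_0)+\nabla F_1+\nabla^2F_2.
\]
Here $P$ is homogeneous of degree two. For $|\xi|=1$ its eigenvalues are $1$, $\mu$ and the roots of $z^2-4\mu z+\beta$, all with positive real parts. Subtracting $e^{t\Delta}V(0)$ from $V$ only adds a term of size $\norm{U_0}_{\cE_T}$ to $F_2$. So we assume $V(0)=0$. By parabolic scaling and translation, it is enough to prove that
\[
\norm{V(1)}_{C^{3/2}}+\norm V_{L^2((0,1)\times B(0,1))}\lesssim1
\]
when $\norm{F_0}_{Y^2_1}+\norm{F_1}_{Y^1_1}+\norm{F_2}_{Y^2_1}\ls1$.

For the first term we split the Duhamel integral at time $1/2$. On $(0,1/2)$ the kernels are bounded in $\Sz$, and $\sup_x\int_0^1\int_{B(x,1)}|F_k|\lesssim1$. On $(1/2,1)$ the $F_k$ are bounded in $C^{3/2}$, and Lemma \ref{lem.schauder} applies.

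We turn to the second term. The contribution of $F_0$ is bounded pointwise, since $|F_0|\lesssim t^{-1/2}$. So are the contributions of the parts of $F_1,F_2$ outside $B(0,2)$, because the kernels are $O(|x|^{-3})$ for $|x|\gs1$, uniformly in $t\ls1$. We may thus cut $F_1,F_2$ off outside $B(0,2)$. Then $F_2\in L^2_{t,x}$, and its contribution is bounded in $L^2_{t,x}$ by Plancherel's theorem and $\int_0^\infty|\xi|^2|e^{-tP(\xi)}|\,dt\lesssim1$. For $F_1$ we write
\[
e^{-tP(\xi)}=\frac1{2\pi i}\oint e^{-tz|\xi|^2}\big(z-P(\xi/|\xi|)\big)^{-1}dz,
\]
with a fixed contour in $\{\re z>0\}$ around the eigenvalues. The resolvent is a bounded multiplier on $L^2$. It therefore suffices to bound $\nabla\phi$ in $L^2_{t,x}$, where $\phi_t-z\Delta\phi=F_1$ and $\phi(0)=0$. Splitting the integral for $\phi(t)$ at $t/2$, and using $[F_1]_{1,1}\ls1$ and $|F_1|\ls1/t$, we find $|\phi|\lesssim1$. The energy identity gives
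\[
\re z\,\norm{\nabla\phi}_{L^2_{t,x}}^2\ls\norm\phi_{L^\infty_{t,x}}\norm{F_1}_{L^1_{t,x}}\lesssim1.
\]
This is justified by first truncating $F_1$ near $t=0$.
\end{proof}

We have $|a(t)|_{3/2,\sqrt t}\lesssim\norm U_{X_T}$. Expanding $1/h$ in powers of $a$, we see from Lemma \ref{lem.holder} that the expressions \eqref{F} are holomorphic functions of $U$ on a small ball of $X_T$, with
\[
\norm{F_0}_{Y^2_T}\lesssim\norm U_{X_T},\qquad\norm{F_1}_{Y^1_T}+\norm{F_2}_{Y^2_T}\lesssim\norm U_{X_T}^2.
\]
Consider the map which sends $U$ to the solution of \eqref{am} with these sources. By Lemma \ref{lem.lin}, there are $\tau,\delta_*\in(0,1)$ such that, for every $T\ls\tau$, this map has Lipschitz constant at most $1/2$ on the ball $\norm U_{X_T}\ls\delta_*$. It preserves the ball if $\norm{U_0}_{\cE_T}$ is less than a fixed small constant. Its fixed point solves \eqref{am}--\eqref{F} and satisfies
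\begin{equation}\label{local}
\norm U_{X_T}\lesssim\norm{U_0}_{\cE_T}.
\end{equation}
As a uniform limit of Picard iterates, it is holomorphic in $U_0\in\cE_T$, commutes with translations, and is real for real data. Below we identify solutions restarted at different times by the uniqueness proved in Section \ref{sec.uni}, which uses only this contraction property.

\subsection{The smoothing effect}

Restart the construction at the times $\tau/2,\tau,3\tau/2,\dots$, using \eqref{data}. For $U_0$ in a small ball $\mathcal B$ of $\cE_1$ centred at $0$, this gives a solution $U(t)=\Phi_t(U_0)$ on $[0,4]$ with
\begin{equation}\label{local4}
\norm U_{X_4}\ls C\norm{U_0}_{\cE_1}\ls\delta_*/2.
\end{equation}

\begin{lemma}\label{lem.smooth}
If $\mathcal B$ is small enough, then for all $k$ and $t_0>0$ the maps $\Phi_t:\mathcal B\to C^k$ are holomorphic, and bounded uniformly in $t\in[t_0,4]$. Moreover, if $\ell\gs1$ and $|U_0|_{s,\ell}$ is small, then
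\begin{equation}\label{smooth}
|\nabla^k\Phi_1(U_0)|_{s,\ell}\ls C(k)\,|U_0|_{s,\ell}.
\end{equation}
The constant and the required smallness are independent of $\ell$.
\end{lemma}

\begin{proof}
Let $0<t_1<4$ and $T=\min(t_1,\tau,4-t_1)$. By \eqref{local4} and \eqref{data}, the norms $\norm{U(t_1)}_{\cE_T}$ and $\norm{U(t_1+\cdot)}_{X_T}$ are $O(\norm{U_0}_{\cE_1})$, uniformly in $t_1$. Hence $U(t_1+\cdot)$ is the fixed point with datum $U(t_1)$.

Suppose that $U(t_1)\in C^{k+1/2}$. Then $y\mapsto U(t_1,\cdot+y)$ is of class $C^k$ with values in $\cE_T$. Composing with the holomorphic solution map, we find that $y\mapsto U(t_1+\cdot,\cdot+y)$ is of class $C^k$ with values in $X_T$. Thus $U(t)\in C^{k+3/2}$ for $t_1<t\ls t_1+T$. By Cauchy's estimates, its norm is bounded in terms of $k$, $t-t_1$ and $\norm{U(t_1)}_{C^{k+1/2}}$. Induction on $k$ proves the boundedness of $\Phi_t$. A map which is holomorphic into $L^\infty$ and bounded into $C^{k+1}$ is holomorphic into $C^k$, by interpolation and Cauchy's formula.

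For \eqref{smooth}, put $\Gamma(y)=U_0(\cdot+\ell y)$. Then $\norm\Gamma_{C^s(\R^2;\cE_1)}\lesssim|U_0|_{s,\ell}$, and $\Gamma$ takes values in $\frac12\mathcal B$. On this ball each derivative of $\Phi_1:\mathcal B\to C^k$ is bounded, and $\Phi_1(0)=0$. The chain rule gives $\norm{\Phi_1\circ\Gamma}_{C^s(\R^2;C^k)}\lesssim|U_0|_{s,\ell}$. Finally, by translation invariance, the value of $\nabla^k\Phi_1(\Gamma(y))$ at $x=0$ is $(\nabla^k\Phi_1(U_0))(\ell y)$.
\end{proof}

\subsection{Uniform bounds and global existence}

Let $U_0\neq0$ be real and satisfy \eqref{small}. By Lemma \ref{lem.smooth} and the Schwarz lemma, the second condition in \eqref{hyp} holds with $\eps=C_1\eps_0$ for some constant $C_1$. By \eqref{smooth} and \eqref{scale}, there is $C_2$ such that
\begin{equation}\label{step}
\sum_{k\ls k_0}|\nabla^k\Phi_1(F)|_{t+1}\ls C_2|F|_t
\end{equation}
whenever $t\gs1$ and $|F|_t$ is small. Choose $\kappa$ with $C_0C_2\kappa\ls1/3$, and put $\eta=\max(1,3C_0C_2C_\kappa)\,\eps$. We take $\alpha$ so small that $\eta\ls\eta_0$, that $C_0C_2C_\kappa\eta\ls1/3$, and that \eqref{step} applies when $C_2|F|_t\ls\eta$.

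Condition \eqref{hyp} holds for $T=4$. If it holds for some $T\gs4$, Proposition \ref{prop.apriori} gives
\[
C_2|U(t)|_t\ls C_0C_2\big(\kappa\eta+C_\kappa\eps+C_\kappa\eta^2\big)\ls\eta,\qquad1\ls t\ls T.
\]
In particular $U(T)\in\mathcal B$, so the solution extends to $[0,T+1]$. By uniqueness, $U(t+1)=\Phi_1(U(t))$ for $1\ls t\ls T$. The extension is therefore smooth, and \eqref{step} shows that \eqref{hyp} holds with $T+1$ in place of $T$.

By induction, the solution is global and $|U(t)|_t\lesssim\eps_0$ for all $t\gs1$. The same bound holds for $u=m/h$, by Lemma \ref{lem.holder}. This proves \eqref{decay}. The bound in $X_1$ is contained in \eqref{local4}.

\begin{proof}[Proof of Corollary \ref{cor.large}]
In the original units, the pair $(h,\f^{-1/2}u)(t/\f,x/\sqrt\f)$ solves \eqref{sw} with $(\f,\g)$ replaced by $(1,\g/\f)$. By \eqref{uloc}, the $\bmo$ norm of its initial momentum is at most $\sup_x\norm{m_0}_{L^2(B(x,\f^{-1/2}))}$. This tends to $0$ as $\f\to\infty$, so we may take $\alpha'=\alpha/2$.
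\end{proof}

\subsection{Solutions of finite energy}

Assume also that $U_0\in H^1\times L^2$. Let $V=(\nabla a,m)$ and
\[
\norm F_*=\sup_{0<t\ls\tau}\sqrt t\,\norm{F(t,\sqrt t\,\cdot)}_{B^{1/2}_{2,\infty}}\gtrsim\sup_{0<t\ls\tau}\norm{F(t)}_{L^2}.
\]
As in Lemma \ref{lem.lin}, we rescale to $t=1$ and split the Duhamel integral at $1/2$. Young's inequality and Lemma \ref{lem.schauder} with $p=2$ give, for the linear system,
\[
\norm V_*\lesssim\norm{V(0)}_{L^2}+\tau\norm{F_0}_*+\norm{\sqrt tF_1}_*+\norm{F_2}_*.
\]
Functions in $C^{3/2}$ are multipliers of $B^{1/2}_{2,\infty}$. For the sources \eqref{F}, the last three terms are therefore $O((\tau+\delta_*)\norm V_*)$. If $\tau$ and $\delta_*$ were chosen small enough, all Picard iterates satisfy $\norm V_*\lesssim\norm{V(0)}_{L^2}$, and so does their limit. The equation $a_t=-\dive m$ controls the frequencies $|\xi|\ls1$ of $a$. Hence $\norm{U(t)}_{H^1\times L^2}\lesssim\norm{U_0}_{H^1\times L^2}$ on $(0,\tau]$. By restarting, this norm is bounded on every bounded time interval.

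Let $e=\frac12(h|u|^2+a^2+\beta|\nabla a|^2)$ and $S=2\mu h(D(u)+\dive u\,I)$. For $t>0$,
\[
e_t+S:\nabla u=-\dive\Big(\big(\tfrac12|u|^2+a-\beta\Delta a\big)m-Su+\beta\dive m\,\nabla a\Big).
\]
We multiply by $\chi^2$, where $\chi=\psi(x/R)$, integrate over $\R^2$, and integrate by parts once more in the term containing $\Delta a$. For $t\gs t_0>0$ the velocity is bounded, so the right-hand side is at most
\[
C(t_0)R^{-1}\big(\norm{U}_{H^1\times L^2}^2+\norm{\chi\nabla u}_{L^2}^2\big).
\]
Korn's inequality for $\chi u$ gives $\norm{\chi\nabla u}_{L^2}^2\lesssim\int\chi^2S:\nabla u+R^{-2}\norm u_{L^2}^2$. Letting $R\to\infty$, we find
\[
\int e(t)\,dx+c\int_{t_0}^t\norm{\nabla u}_{L^2}^2\ls\int e(t_0)\,dx\lesssim\norm{U_0}_{H^1\times L^2}^2,\qquad 0<t_0\ls\min(t,\tau).
\]
Letting $t_0\to0$ proves \eqref{energy}.

\subsection{Uniqueness}\label{sec.uni}

Let $U_1,U_2$ be solutions with the same datum, each of norm at most $\delta_*$ in some $X_T$. Assume that $\norm{a_1(t)}_{L^\infty}\ls\delta_*/2$ for all $t$, as is the case for the solutions constructed above. By the contraction property, $U_1=U_2$ near $t=0$.

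Suppose that they agree up to a time $t_1>0$. Near $t_1$, the functions $\nabla a_i$ and $m_i$ are bounded in $C^{3/2}$, and so $\partial_ta_i=-\dive m_i$ is bounded. Therefore
\[
\norm{U_i(t_1+\cdot)}_{X_T}\ls\delta_*/2+O(\sqrt T)\ls\delta_*,\qquad i=1,2,
\]
for small $T$. The contraction property shows that the two solutions agree beyond $t_1$. By continuity in time, they agree everywhere. This completes the proof of Theorem \ref{thm.main}.\qed

\section{Optimality}

We now prove Proposition \ref{prop.sharp}. For fixed $t$, the map $U_0\mapsto U(t)$ is holomorphic near $0$, and its derivative at $0$ is $e^{t\cA}$. Hence any estimate of the form \eqref{decay} passes to the linearized flow. By taking real and imaginary parts, it then holds for complex data as well, with a larger constant.

\emph{Proof of} (i). Take the plane wave with the eigenvector \eqref{slowmode} and $|\xi|=t^{-1/4}$. Its norm in $\cE_1$ is bounded, while $t^{k/4}\norm{\nabla^ka(t)}_{L^\infty}\to e^{-\mu}$ as $t\to\infty$.

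\emph{Proof of} (ii). We use lacunary data, as Bourgain--Pavlovi\'c \cite{BP} and Yoneda \cite{Yon} did for the Navier--Stokes equations. For small $\lambda>0$, let $a_0=0$ and
\[
m_0^n=\frac\lambda{\sqrt n}\sum_{j=1}^n\nabla^\perp\big(\sin(2^jx_1)\cos x_2\big).
\]
Then $\norm{m^n_0}_{B^{-1}_{\infty,q}}\lesssim\lambda n^{1/q-1/2}$, and
\[
\norm{m_0^n}_{\bmo}^2\lesssim\int_0^1\norm{e^{t\Delta}m_0^n}_{L^\infty}^2dt\lesssim\frac{\lambda^2}n\sum_{j,l\ls n}\frac{2^{j+l}}{4^j+4^l}\lesssim\lambda^2.
\]
Put $m^L=e^{\mu t\Delta}m_0^n$ and $T=\lambda$. The pair $(0,m^L)$ solves \eqref{am} with zero sources. By \eqref{local} and Lemma \ref{lem.lin},
\[
\norm{U-(0,m^L)}_{X_T}\lesssim\lambda^2,\qquad\norm{F_1+m^L\otimes m^L}_{Y^1_T}+\norm{F_2}_{Y^2_T}\lesssim\lambda^3.
\]
The solution is periodic. We test the momentum equation with $(0,\sin2x_2)$ and write $\langle\cdot\rangle$ for the mean over a period cell. The terms linear in $m^L$ vanish, because $m^L$ has mean zero in $x_1$. Also $\int_0^T\norm{(\nabla a,m-m^L)}_{L^\infty}dt\lesssim\lambda^{5/2}$. Thus, uniformly in $n$,
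\begin{align*}
\langle m_2(T)\sin2x_2\rangle&=\int_0^T\big\langle2(m^L_2)^2\cos2x_2\big\rangle\,dt+O(\lambda^{5/2})\\
&=\frac{\lambda^2}{4n}\sum_{j=1}^n\int_0^T4^je^{-2\mu(4^j+1)t}dt+O(\lambda^{5/2}).
\end{align*}
The main term tends to $\lambda^2/(8\mu)$ as $n\to\infty$. It remains to fix a small $\lambda$ and take $t_*=\lambda$.

\emph{Proof of} (iii). The local theory of Section 4 is unchanged when $\f=0$, and we may still take $\g=\bar h=1$. For $m_0=0$, the linearized solution is $\hat a(t,\xi)=k(t,\xi)\hat a_0(\xi)$, where
\[
k_{tt}+4\mu|\xi|^2k_t+|\xi|^2(1+\beta|\xi|^2)k=0,\qquad k(0)=1,\quad k_t(0)=0.
\]
The uniform bound in \eqref{decay} would imply that the kernels of $k(t,D)$ are bounded in $L^1$ for $t\gs1$. Now $k(t,\xi/t)\to\cos|\xi|$ locally uniformly as $t\to\infty$. By weak compactness, $\cos|\xi|$ would be the Fourier transform of a finite radial measure on $\R^2$. Such a transform has a limit at infinity, because the Bessel function $J_0$ tends to zero. This is a contradiction.\qed

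\begin{remark}\label{rem.HHL}
Theorem 1.1 in the arXiv version of \cite{HHL} includes a bound of $\norm u_{L^1(\R^+;\dot B^2_{2,1})}$ by a constant multiple of \eqref{HHL}. If we divide by the amplitude of the data and let it tend to zero, this bound passes to $e^{t\cA}$ by weak lower semicontinuity. Take data along the eigenvector \eqref{slowmode}, with spectrum in $|\xi|\approx2^j$ and $j\to-\infty$. Then \eqref{HHL} is comparable to $\norm{a_0}_{L^2}$, whereas
\[
\norm u_{L^1(\R^+;\dot B^2_{2,1})}\approx2^{2j}\cdot2^j\cdot2^{-4j}\norm{a_0}_{L^2}=2^{-j}\norm{a_0}_{L^2}.
\]
So that particular bound fails. The global existence asserted in \cite{HHL} follows from Theorem \ref{thm.main}, whose proof uses no estimate from that paper.
\end{remark}

\end{document}
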